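\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\DJ}{\mathcal{DJ}}
\newcommand{\sq}{\operatorname{Sq}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[The stable embedding dimension]{The stable embedding dimension of finite complexes, $\bm{BT^m}$ and the Davis-Januszkiewicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable form of the embedding conjecture is proved for all finite complexes. For every $n\geq 4$, each connected $n$-complex has a Spanier-Whitehead dual which is a space in $S^{2n-\alpha(n)+1}$, and this dimension is best possible. For the skeleta of $BT^m$ and of the Davis-Januszkiewicz spaces, the corresponding dimension is found to within one. The main tools are the Dieudonn\'e theory of infinite loop spaces and a vanishing lemma for cross-effects.
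\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite complex $X$ is said to \emph{embed up to homotopy} in $S^q$ if it has the homotopy type of a compact codimension-zero PL submanifold of $S^q$. The complement $Y$ is then an $S$-dual of $X$, so that
\begin{equation}\label{eqn:dual}
\Sigma^\infty Y\;\simeq\;\Sigma^{q-1}DX .
\end{equation}
The least $q$ for which some finite complex $Y$ satisfies (\ref{eqn:dual}) is called the \emph{stable embedding dimension} of $X$ and is denoted by $e(X)$. The problem of finding it goes back to Hilton and Spanier \cite{hs}. Every non-embedding theorem which is proved by applying unstable operations to the complement, in any cohomology theory, is a lower bound for $e(X)$.

Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. In ordinary cohomology, Thom's condition \cite{thom} is that
\begin{equation}\label{eqn:thom}
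\chi(\sq^{i})\colon H^{j}(X;\F)\longrightarrow H^{i+j}(X;\F)\quad\text{is zero for}\quad 2i+j\geq q .
\end{equation}
The operation $\chi(\sq^{n-j})$ vanishes on $j$-dimensional classes when $j<\alpha(n)$. Hence (\ref{eqn:thom}) holds for every $n$-complex when $q=2n-\alpha(n)+1$. This property of the Steenrod algebra underlies the work of Massey \cite{massey} and of Brown and Peterson \cite{bp} on characteristic classes, and Wood's proof of the Peterson conjecture \cite{wood}. It is also the basis for the \emph{embedding conjecture}, which asserts that every closed $n$-manifold embeds in $\mathbb{R}^{2n-\alpha(n)+1}$; see \cite{gitler}.

Other theories detect more. Atiyah and Hirzebruch \cite{ah} used $K$-theory to show that $\mathbb{C}P^n$ does not embed in dimension $4n-2\alpha(n)$, although (\ref{eqn:thom}) is often very far from giving this. Theories without a complex orientation are more sensitive again, and are harder to compute. For toric spaces, the case of $KO$ is treated in \cite{abb}, \cite{bb} and \cite{ccp}. One would like to know how much can be detected by all theories and all higher order operations together. This amounts to bounding $e(X)$ from above.

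For a closed smooth $n$-manifold $M$, the bound $e(M)\leq 2n-\alpha(n)+1$ is a consequence of R.~Cohen's immersion theorem \cite{cohen} and Atiyah duality. That argument needs a normal bundle. For an $r$-connected $n$-complex, the theorem of Stallings and Wall \cite{wall.thick} gives the dimension $2n-r$. Habegger \cite{habegger} described the first obstruction to going lower, and Klein \cite{klein.moduli}, \cite{klein.sphere} described the complete obstruction in a wide range, building on work of Connolly and Williams \cite{cw}. Here Klein's obstruction is shown to vanish for all complexes in the dimension predicted by (\ref{eqn:thom}). The result, Theorem \ref{thm:main}, is that for every $n\geq 4$
\begin{equation}\label{eqn:main}
\max\big\{e(X): X \text{ connected},\ \dim X\leq n\big\}\;=\;2n-\alpha(n)+1 .
\end{equation}
No assumption is made about the fundamental group, and Cohen's theorem is not used.

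For $BT^m=(\mathbb{C}P^\infty)^m$ and the Davis-Januszkiewicz spaces, the method gives twice the saving. If $X$ is the $2n$-skeleton of any of these spaces and $n\geq 2$, then Theorem \ref{thm:dj} gives
\begin{equation}\label{eqn:dj}
4n-2\alpha(n)+1\;\leq\; e(X)\;\leq\; 4n-2\alpha(n)+2 .
\end{equation}
So no theory can improve on complex $K$-theory by more than one dimension for these spaces. The bound for $\mathbb{C}P^n$ which comes from Milgram's immersions \cite{milgram} has $\alpha(n)$ in place of $2\alpha(n)$.

Section \ref{sec:criterion} reduces the desuspension of $DX$ to the existence of a sequence of maps, each of which is zero in mod $2$ homology near dimension $n$. Such sequences are constructed in Section \ref{sec:products}. The formulas (\ref{eqn:main}) and (\ref{eqn:dj}) are proved in Sections \ref{sec:main} and \ref{sec:dj}. Section \ref{sec:embeddings} converts (\ref{eqn:main}) into embeddings. In particular, the embedding conjecture is proved there for $\lfloor\alpha(n)/2\rfloor$-connected manifolds. The conjecture for arbitrary manifolds is not proved in this paper.

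\section{The desuspension of an $S$-dual}\label{sec:criterion}

\subsection{Notation and statement of results}
From now on, $H_*$ denotes reduced homology with coefficients in $\F$. A pointed space and its suspension spectrum are often denoted by the same symbol. The Postnikov sections of a spectrum $W$ are written $\tau_{\leq j}W$, and
$$D_2W=(W\wedge W)_{h\Z/2}$$
is its extended square. Functors and natural transformations with values in spectra are understood to be homotopy coherent.

Klein \cite[Section 3]{klein.moduli} considers the second stage of the Goodwillie tower of $\Sigma^\infty\Omega^\infty$. It is a natural cofibration
\begin{equation}\label{eqn:tower}
D_2W\longrightarrow S_2W\longrightarrow W\stackrel{\delta_W}{\longrightarrow}\Sigma D_2W .
\end{equation}

\begin{thm}[{\cite[Theorem A]{klein.moduli}}]\label{thm:klein}
Let $k\geq 2$ and let $W$ be a spectrum whose cells have dimensions between $k$ and $3k-1$. If $\delta_W=0$, then $W$ is equivalent to a suspension spectrum.
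\end{thm}

When $W$ is finite, the space may be taken to be a finite complex. Indeed, its plus construction is simply connected and has finitely generated total homology.

Fix integers $n>a\geq 1$ and set
\begin{equation}\label{eqn:indices}
k=n-a,\qquad \sigma_j=a-1-j,\qquad c_j=\lceil \sigma_j/2\rceil\qquad (0\leq j<a).
\end{equation}
For a finite spectrum $A$ with cells of dimension at most $n$, set
$$A^\sharp=\Sigma^{2n-a}DA=\Sigma^{n+k}DA .$$
The cells of $A^\sharp$ have dimension at least $k$, and $H_{k+s}(A^\sharp)$ is dual to $H_{n-s}(A)$.

\begin{thm}\label{thm:criterion}
Let $X$ be a finite spectrum whose cells have dimensions between $1$ and $n$. Suppose given a sequence of bounded below spectra of finite type
$$X\longrightarrow C_{a-1}\xrightarrow{u_{a-1}}C'_{a-1}\longrightarrow C_{a-2}\xrightarrow{u_{a-2}}C'_{a-2}\longrightarrow\cdots\longrightarrow C_0\xrightarrow{u_0}C'_0$$
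and maps $x_j\colon C'_j\to\tau_{\leq j}X$ which satisfy the two conditions below.
\begin{itemize}
\item[(A)] The maps $x_j$ form a homotopy commutative ladder with the Postnikov tower of $X$, and $X\to C'_{a-1}\to\tau_{\leq a-1}X$ is the canonical map.
\item[(B)] The map $u_j$ is zero on $H_N$ for $n-c_j\leq N\leq n$.
\end{itemize}
Then $\delta_{X^\sharp}=0$.
\end{thm}

\subsection{A mod $2$ form of the obstruction}
Condition (B) involves mod $2$ homology only, whereas $\delta_W$ is an integral class. So $\delta_W$ is lifted first to a spectrum whose integral homology is annihilated by $2$. Let $\varphi$ be the composite of the transfer and the projection, and define $RW$ by the cofibration
$$D_2W\stackrel{\varphi}{\longrightarrow}D_2W\longrightarrow RW\stackrel{\partial}{\longrightarrow}\Sigma D_2W .$$

\begin{lem}\label{lem:lift}
For $0$-connected spectra $W$, there is a natural map $\delta'_W\colon W\to RW$ with $\partial\circ\delta'_W=\delta_W$. Moreover, for any abelian group $\pi$ with subgroup $\pi[2]$ of elements killed by $2$, there is an isomorphism, natural in $W$,
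\begin{equation}\label{eqn:layers}
\pi_i(H\pi\wedge RW)\;\cong\;\big(\pi/2\otimes H_i(D_2W)\big)\oplus\big(\pi[2]\otimes H_{i-1}(D_2W)\big).
\end{equation}
\end{lem}

\begin{proof}
The transfer $D_2W\to W\wedge W$ extends naturally over $S_2W$; see \cite[Corollary 1.7]{ak} and the proof of \cite[Lemma 7.1]{klein.moduli}. Hence $\varphi$ extends naturally to a map $S_2W\to D_2W$. Passage to the cofibres of the maps from $D_2W$ gives $\delta'_W$.

Let $V$ be the cofibre of the composite $S^0\to(\Z/2)_+\to S^0$ of the transfer and the collapse, regarded as a spectrum with $\Z/2$-action. Then $RW=(V\wedge W\wedge W)_{h\Z/2}$. The only non-zero homotopy group of $H\Z\wedge V$ is $\F$, so this $H\Z$-module is $H\F$ with the trivial action. Consequently
$$H\pi\wedge RW\;\simeq\;(H\pi\wedge_{H\Z}H\F)\wedge D_2W$$
naturally in $W$. The first factor is an $H\F$-module with homotopy groups $\pi/2$ and $\pi[2]$ in degrees $0$ and $1$. This gives (\ref{eqn:layers}).
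\end{proof}

\begin{lem}\label{lem:square}
Let $h\colon W'\to W$ be a map which is zero on $H_i$ for all $i\leq k+c$, where $W'$ has cells of dimension at least $k$. Then $D_2h$ is zero on $H_i$ for $i\leq 2k+2c+1$.
\end{lem}

\begin{proof}
The homology of $D_2W'$ is naturally isomorphic to $H_*(\Z/2;H_*W'\otimes H_*W')$. If $y\otimes z$ has degree at most $2k+2c+1$, then one of $y$ and $z$ has degree at most $k+c$. So $h_*\otimes h_*$ is zero in these degrees.
\end{proof}

\subsection{The proof of Theorem \ref{thm:criterion}}
Let $A$ be a finite spectrum with cells of dimension at most $n$, and let $x\colon A\to E$ be any map. Define $\omega(x)\in\pi_{n+k}(E\wedge RA^\sharp)$ to be the composite
$$S^{n+k}\longrightarrow A\wedge A^\sharp\xrightarrow{\;x\wedge\delta'\;}E\wedge RA^\sharp ,$$
in which the first map is the duality map. The class $\omega(x)$ is natural in $E$. For a map $g\colon A\to A'$ of two such spectra and for $x'\colon A'\to E$, the naturality of $\delta'$ gives
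\begin{equation}\label{eqn:natural}
\omega(x'\circ g)=(1\wedge Rg^\sharp)_*\,\omega(x').
\end{equation}

Under duality, $\delta_{X^\sharp}$ corresponds to $(1\wedge\partial)_*\omega(\mathrm{id}_X)\in\pi_{n+k}(X\wedge\Sigma D_2X^\sharp)$. The cells of $\Sigma D_2X^\sharp$ have dimension at least $2k+1$, and $a+2k+1=n+k+1$. So this group injects into $\pi_{n+k}(\tau_{\leq a-1}X\wedge\Sigma D_2X^\sharp)$. It suffices therefore to show that $\omega$ vanishes on the canonical map $X\to\tau_{\leq a-1}X$. The spectrum $RX^\sharp$ is $2$-local by (\ref{eqn:layers}), so all spectra may be localized at $2$ for the rest of the proof.

The following statement is proved by induction on $j$:
\begin{equation}\label{eqn:claim}
\omega(x_j\circ u_j\circ f)=0\quad\text{for every $A$ as above and every } f\colon A\to C_j .
\end{equation}
By (A), the case $j=a-1$, $A=X$ is the required assertion. The case $j=0$ is trivial because $\tau_{\leq 0}X$ is contractible.

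Let $j\geq 1$. Give the $2$-local spectrum $C'_j$ a minimal cell structure, and let $\iota\colon A'\to C'_j$ be its $n$-skeleton. Then $A'$ is finite and $\iota$ is an isomorphism on $H_N$ for $N\leq n$. Cellular approximation gives a map $g\colon A\to A'$ with $\iota\circ g\simeq u_j\circ f$. By (B), the map $g$ is zero on $H_N$ for $N\geq n-c_j$. Hence $g^\sharp$ is zero on $H_i$ for $i\leq k+c_j$.

Now apply the inductive hypothesis to the composite $A'\to C'_j\to C_{j-1}$. Together with (A), it shows that $\omega(x_j\circ\iota)$ maps to zero when $\tau_{\leq j}X$ is replaced by $\tau_{\leq j-1}X$. So $\omega(x_j\circ\iota)$ is the image of a class
$$\lambda\in\pi_{n+k}\big(\Sigma^jH\pi_j(X)\wedge R(A')^\sharp\big).$$
Notice that
$$n+k-j=2k+\sigma_j+1\leq 2k+2c_j+1 .$$
It follows from (\ref{eqn:layers}) and Lemma \ref{lem:square} that $(1\wedge Rg^\sharp)_*\lambda=0$. Then (\ref{eqn:natural}) gives $\omega(x_j\circ\iota\circ g)=0$, which is (\ref{eqn:claim}).\hfill$\square$

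\section{The homology of products of an infinite loop space}\label{sec:products}

\subsection{Cross-effects}
Let $\Gamma$ be the category of finite pointed sets. Let $F$ be a functor from $\Gamma$ to $\F$-vector spaces or to spectra. It is assumed to be \emph{reduced}, that is, to vanish on the one-point set. The maps which collapse the sets $S_i$ form a split cube with initial vertex $F(S_0\vee\cdots\vee S_d)$. The total fibre of this cube is the cross-effect
$$\cross_{d+1}F(S_0,\ldots,S_d).$$
It is a summand of $F(S_0\vee\cdots\vee S_d)$, and it is reduced in each variable. Each of the other summands in the usual decomposition is independent of at least one variable. Cross-effects commute with homology and with Postnikov sections. The functor $F$ has \emph{degree at most $d$} if $\cross_{d+1}F$ vanishes.

Set $\Delta_dF(S)=\cross_{d+1}F(S,\ldots,S)$. The fold map of $S\vee\cdots\vee S$ induces a natural map $\Delta_dF\to F$.

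\begin{defin}
A reduced functor $M$ from $\Gamma$ to $\F$-vector spaces is \emph{$d$-acyclic} if $\Ext^s(M,Q)=0$ for all $s\geq 0$ and all reduced $Q$ of degree at most $d$. Here $\Ext$ is taken in the category of all functors from $\Gamma$ to $\F$-vector spaces.
\end{defin}

Part (2) of the next lemma is a form of Pirashvili's vanishing lemma \cite{pirashvili}. Its application to symmetric powers, in Proposition \ref{prop:hopf} below, is modelled on \cite{fls}.

\begin{lem}\label{lem:acyclic}
\begin{enumerate}
\item Finite sums and summands of $d$-acyclic functors are $d$-acyclic. If two terms of a short exact sequence are $d$-acyclic, then so is the third.
\item If $G$ is a functor on $\Gamma^{d+1}$ which is reduced in each variable, then $S\mapsto G(S,\ldots,S)$ is $d$-acyclic. This applies to $\Delta_dM$ and to any tensor product of more than $d$ reduced functors.
\item If $M$ is $d$-acyclic, then $\Delta_dM\to M$ is onto.
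\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. The wedge $\vee\colon\Gamma^{d+1}\to\Gamma$ is left adjoint to the diagonal, and precomposition with either functor is exact. So
$$\Ext^*(G\circ\mathrm{diag},Q)\cong\Ext^*(G,Q\circ\vee).$$
If $Q$ has degree at most $d$, then $Q\circ\vee$ is a sum of functors each of which is independent of some variable. In each variable, the functor category is the product of its reduced and constant parts. Hence the group on the right is zero, which proves (2).

For (3), let $Q$ be the cokernel and let $S=S_0\vee\cdots\vee S_d$. The inclusion of $\cross_{d+1}M(S_0,\ldots,S_d)$ in $M(S)$ factors through $\Delta_dM(S)$, by means of the inclusions $S_i\subseteq S$. So $Q$ has degree at most $d$. Then $\Hom(M,Q)=0$ and $Q=0$.
\end{proof}

For a reduced functor $F$ with values in spectra, define $L_dF$ by the cofibration
\begin{equation}\label{eqn:L}
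\Delta_dF\longrightarrow F\longrightarrow L_dF .
\end{equation}
This is the first step in the cotriple construction of Johnson and McCarthy \cite{jm}. The map $F\to L_dF$ is an equivalence if $F$ has degree at most $d$. For $d'\geq d$, the folding of the extra variables gives a map $\Delta_{d'}F\to\Delta_dF$ over $F$, and so a natural map $L_{d'}F\to L_dF$ under $F$.

\begin{lem}\label{lem:iterate}
If $H_{N-s}F$ is $d$-acyclic for $0\leq s\leq\sigma$, then $H_N(L_d^{\sigma}F)$ is $d$-acyclic and the map $L_d^{\sigma}F\to L_d^{\sigma+1}F$ is zero on $H_N$.
\end{lem}

\begin{proof}
Suppose that $H_NF$ and $H_{N-1}F$ are $d$-acyclic. By Lemma \ref{lem:acyclic}(3), the homology sequence of (\ref{eqn:L}) gives a short exact sequence
$$0\longrightarrow H_N(L_dF)\longrightarrow\Delta_dH_{N-1}F\longrightarrow H_{N-1}F\longrightarrow 0 .$$
So $H_N(L_dF)$ is $d$-acyclic, by parts (1) and (2) of that lemma. The first assertion follows by induction on $\sigma$. The second is then Lemma \ref{lem:acyclic}(3) applied to $H_N(L^\sigma_dF)$.
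\end{proof}

The sequences needed in Theorem \ref{thm:criterion} are assembled next. The notation is that of (\ref{eqn:indices}).

\begin{prop}\label{prop:assemble}
Let $X$ be a finite spectrum whose cells have dimensions between $1$ and $n$. Suppose given integers $d_{a-1}\geq\cdots\geq d_0\geq 0$ and a commutative diagram of reduced functors from $\Gamma$ to bounded below spectra of finite type
$$\begin{CD}
F_{a-1}@>>>F_{a-2}@>>>\cdots@>>>F_0\\
@VVV@VVV@.@VVV\\
P_{a-1}@>>>P_{a-2}@>>>\cdots@>>>P_0
\end{CD}$$
with the following properties.
\begin{enumerate}
\item The value of the lower row on $S^0$ is the Postnikov tower of $X$, with $P_j(S^0)=\tau_{\leq j}X$, and the canonical map $X\to P_{a-1}(S^0)$ lifts to $F_{a-1}(S^0)$.
\item The functor $P_j$ has degree at most $d_j$.
\item The functor $H_NF_j$ is $d_j$-acyclic for $n-\sigma_j-c_j\leq N\leq n$.
\end{enumerate}
Then $\delta_{X^\sharp}=0$.
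\end{prop}

\begin{proof}
Set
$$C_j=\big(L_{d_j}^{\sigma_j}F_j\big)(S^0),\qquad C'_j=\big(L_{d_j}^{\sigma_j+1}F_j\big)(S^0),$$
and let $u_j$ be the map from (\ref{eqn:L}). These spectra are bounded below and of finite type. Since $\sigma_{a-1}=0$, property (1) provides the map $X\to C_{a-1}$. Since $\sigma_{j-1}=\sigma_j+1$, the transformations $F_j\to F_{j-1}$ and $L_{d_j}\to L_{d_{j-1}}$ provide maps $C'_j\to C_{j-1}$. By (2), the map $P_j\to L_{d_j}^{\sigma_j+1}P_j$ is an equivalence, so $F_j\to P_j$ induces $x_j\colon C'_j\to\tau_{\leq j}X$. Condition (A) of Theorem \ref{thm:criterion} holds by naturality. Condition (B) follows from (3) and Lemma \ref{lem:iterate}.
\end{proof}

\subsection{Infinite loop spaces}
For a $0$-connected spectrum $E$ of finite type, set
\begin{equation}\label{eqn:FE}
F_E(S)=\Sigma^\infty\Omega^\infty(E\wedge S).
\end{equation}
The space $\Omega^\infty(E\wedge S)$ is a product of copies of $\Omega^\infty E$, one for each element of $S$ other than the basepoint. Maps in $\Gamma$ act by means of the loop multiplication. Let $\mathcal H(E)$ denote the unreduced mod $2$ homology of $\Omega^\infty E$. It is a connected bicommutative Hopf algebra.

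\begin{prop}\label{prop:hopf}
Suppose that every non-zero homogeneous indecomposable $y$ of $\mathcal H(E)$ satisfies $\alpha(|y|)\leq w$. Then $H_NF_E$ is $d$-acyclic whenever $\alpha(N)>dw$.
\end{prop}

\begin{proof}
By Borel's theorem, the algebra $\mathcal H(E)$ is a tensor product of algebras $\F[y]$ and $\F[y]/(y^{2^h})$. For each generator $y$, let $B_y(S)$ be the tensor product of copies of the corresponding algebra, with generators $y_s$ indexed by the non-basepoint elements $s\in S$. A map $f$ in $\Gamma$ sends $y_s$ to $y_{f(s)}$, which is taken to be zero if $f(s)$ is the basepoint. Let $B_y^i$ be the subfunctor spanned by the monomials of length $i$. It is reduced for $i>0$. By the K\"unneth theorem, $H_NF_E$ is a finite sum of functors
\begin{equation}\label{eqn:summand}
\bigotimes_yB_y^{i(y)},\qquad\text{where}\quad\sum_y i(y)\,|y|=N .
\end{equation}

There is an auxiliary coproduct on $B_y(S)$ for which the $y_s$ are primitive, and it is natural in $S$. If $i=2^{b_1}+\cdots+2^{b_t}$ is the binary expansion of $i$, then the iterated coproduct and product give natural maps
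$$B_y^i\longrightarrow B_y^{2^{b_1}}\otimes\cdots\otimes B_y^{2^{b_t}}\longrightarrow B_y^i .$$
The composite is multiplication by the multinomial coefficient $i!/\prod(2^{b_l})!$, which is odd. So (\ref{eqn:summand}) is a summand of a tensor product of some number $p$ of reduced functors of the form $B_y^{2^b}$. Here $N$ is the sum of the $p$ corresponding integers $2^b|y|$. The function $\alpha$ is subadditive, so $\alpha(N)\leq pw$. Hence $p>d$, and Lemma \ref{lem:acyclic} applies.
\end{proof}

The hypothesis of Proposition \ref{prop:hopf} is supplied by Dieudonn\'e theory. Let $T(N)$ be the $N$-dual of the $N$-th Brown-Gitler spectrum \cite{bg}. It is a finite $2$-local spectrum whose lowest cell has dimension $\alpha(N)$; see \cite[Section 2.1]{bbkl}. Let $\mathfrak D_N\mathcal H$ be the degree $N$ part of the Dieudonn\'e module of a Hopf algebra $\mathcal H$. Its quotient by the image of the Frobenius is the degree $N$ part of the indecomposables of $\mathcal H$. Goerss, Lannes and Morel \cite{glm}, \cite{goerss} constructed a natural map
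\begin{equation}\label{eqn:glm}
[T(N),E_{(2)}]\longrightarrow\mathfrak D_N\mathcal H(E)
\end{equation}
which is onto for every $N\geq 1$, and is an isomorphism for $N$ even.

\begin{cor}\label{cor:truncated}
If $\pi_i(E)=0$ for $i>j$, then $H_NF_E$ is $1$-acyclic whenever $\alpha(N)>j$.
\end{cor}

\begin{proof}
The source of (\ref{eqn:glm}) is zero in every degree $N$ with $\alpha(N)>j$. So Proposition \ref{prop:hopf} applies with $w=j$ and $d=1$.
\end{proof}

\section{The stable embedding dimension of a finite complex}\label{sec:main}

Two elementary inequalities are used in this section and the next. For $0\leq s\leq n$,
\begin{equation}\label{eqn:alpha}
\alpha(n-s)\geq\alpha(n)-\alpha(s)\qquad\text{and}\qquad\alpha(s)\leq c\ \text{ if }\ s\leq 2c .
\end{equation}
The first is subadditivity, and the second holds because $s\geq 2\alpha(s)-1$.

\begin{thm}\label{thm:main}
Let $X$ be a connected finite complex of dimension at most $n$, where $n\geq 4$. Then there is a finite complex $Y$ with
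$$\Sigma^\infty Y\simeq\Sigma^{2n-\alpha(n)}DX .$$
That is, $e(X)\leq 2n-\alpha(n)+1$. For each $n$, equality holds for some $X$.
\end{thm}

\begin{proof}
Take $a=\alpha(n)$ and let $E_j=\tau_{\leq j}\Sigma^\infty X$. Proposition \ref{prop:assemble} is applied with
$$F_j=F_{E_j},\qquad P_j(S)=E_j\wedge S,\qquad d_j=1 ,$$
the map $F_j\to P_j$ being the counit of the adjunction between $\Sigma^\infty$ and $\Omega^\infty$. Since $X$ is a space, the canonical map $\Sigma^\infty X\to E_{a-1}$ has an adjoint $X\to\Omega^\infty E_{a-1}$, whose suspension is the lift required in (1). The functor $P_j$ takes wedges to sums, so (2) holds.

To check (3), write $N=n-s$ with $0\leq s\leq\sigma_j+c_j\leq 2\sigma_j$. By (\ref{eqn:alpha}),
$$\alpha(N)\geq\alpha(n)-\sigma_j=j+1 .$$
So $H_NF_j$ is $1$-acyclic by Corollary \ref{cor:truncated}. Hence $\delta_{X^\sharp}=0$.

The cells of $X^\sharp$ have dimensions between $k=n-\alpha(n)$ and $n+k-1$. For $n\geq 4$, one has $2\alpha(n)\leq n$, so that $k\geq 2$ and $n+k-1\leq 3k-1$. Theorem \ref{thm:klein} now gives $Y$. The last assertion is the case $j=\alpha(n)$ of the example below.
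\end{proof}

\begin{exm}\label{exm:sharp}
Let $n=2^{b_1}+\cdots+2^{b_j}$, and let $X$ be the smash product of the real projective spaces $\mathbb{R}P^{2^{b_l}}$. It is a $(j-1)$-connected complex of dimension $n$. On a class $t$ of degree one, $\chi(\sq)t=\sum_i t^{2^i}$. So $\chi(\sq^{n-j})$ takes the bottom class $t_1\cdots t_j$ to the top class. Dually, $\sq^{n-j}$ is non-zero on the class of degree $q-1-n$ in the cohomology of $\Sigma^{q-1}DX$. If this is the cohomology of a space, then $q-1-n\geq n-j$. Hence
$$e(X)\geq 2n-j+1 .$$
The same argument applies to the Cartesian product of the projective spaces, which is a real toric manifold.
\end{exm}

\begin{rem}
For a finite Poincar\'e complex $X$, the Thom spectrum of the Spivak fibration is $S$-dual to $X_+$. So Theorem \ref{thm:main} shows that, in dimension $n\geq 4$, this spectrum is realized by a space with bottom cell in dimension $n-\alpha(n)$. It does not show that the fibration itself desuspends.
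\end{rem}

\section{The Davis-Januszkiewicz spaces}\label{sec:dj}

Let $K$ be a simplicial complex on $m\geq 1$ vertices. Its Davis-Januszkiewicz space $\DJ(K)\subseteq BT^m$ is the union of the coordinate subproducts $(\mathbb{C}P^\infty)^I$ for $I\in K$. The product cell structure is used throughout. If $K$ is a simplex, then $\DJ(K)=BT^m$. As in \cite{abb}, the general case is reduced to this one by the stable splitting of \cite{bbcg}, which shows that $\DJ(K)$ is a stable retract of $BT^m$.

\begin{thm}\label{thm:dj}
Let $X$ be the $2n$-skeleton of $\DJ(K)$, where $n\geq 2$. Then
$$4n-2\alpha(n)+1\;\leq\; e(X)\;\leq\; 4n-2\alpha(n)+2 .$$
\end{thm}

\subsection{The proof of the upper bound}
The results of Sections \ref{sec:criterion} and \ref{sec:products} are applied with $2n$ in place of $n$ and with $a=2\alpha(n)-1$. Then
$$k=2n-2\alpha(n)+1,\qquad c_j=\alpha(n)-1-\lfloor j/2\rfloor,\qquad X^\sharp=\Sigma^{4n-2\alpha(n)+1}DX .$$

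Suppose first that $\DJ(K)=BT^m$. Let $E=\Sigma^2H(\Z^m)$, so that $\Omega^\infty E=BT^m$. In Proposition \ref{prop:assemble}, take
$$F_j=F_E,\qquad P_j=\tau_{\leq j}F_E,\qquad d_j=\lfloor j/2\rfloor .$$
The pair $(BT^m,X)$ is $(2n+1)$-connected and $j<2n$, so the inclusion of $X$ gives property (1). The cross-effect $\cross_{d+1}F_E$ is a smash product of $d+1$ simply connected spaces, and so has no cells below dimension $2d+2$. This gives (2).

The algebra $\mathcal H(E)$ is a divided power algebra on classes of degree two. The degrees of its indecomposables are powers of two, so Proposition \ref{prop:hopf} applies with $w=1$. The functor $H_NF_E$ is zero for $N$ odd. An even $N$ in the range of (3) has the form $2(n-s)$ with $2s\leq\sigma_j+c_j\leq 3c_j$. By (\ref{eqn:alpha}),
$$\alpha(N)\geq\alpha(n)-c_j=d_j+1 .$$
So (3) holds and $\delta_{X^\sharp}=0$.

Now let $K$ be arbitrary. All cells are even-dimensional, so cellular approximation of the stable retraction shows that $X$ is a stable retract of the $2n$-skeleton of $BT^m$. The naturality of $\delta$ gives $\delta_{X^\sharp}=0$ again. The cells of $X^\sharp$ have dimensions between $k$ and $2n+k-2$. Since $n\geq 2$ and $n\geq 2\alpha(n)-1$, one has $k\geq 2$ and $2n+k-2\leq 3k-1$. Theorem \ref{thm:klein} completes the argument.\hfill$\square$

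\subsection{The proof of the lower bound}
This is the integrality argument of \cite{ah}, expressed by Adams operations. Suppose that $e(X)\leq 4n-2\alpha(n)$. Then $\Sigma^{2p}DX\simeq\Sigma^\infty\Sigma Y$ for a finite complex $Y$, where $p=2n-\alpha(n)$.

The duality pairing
$$\widetilde{KU}{}^0(X)\otimes\widetilde{KU}{}^0(\Sigma Y)\longrightarrow\widetilde{KU}{}^0(S^{2p})$$
is a perfect pairing of free abelian groups, and commutes with $\psi^2$. So $\psi^2$ on $\Sigma Y$ is the transpose of the operator $2^p(\psi^2)^{-1}$ on $\widetilde{KU}{}^0(X)\otimes\mathbb{Q}$. Squares vanish on a suspension, so $\psi^2$ is divisible by $2$ on $\Sigma Y$. Hence $2^{p-1}(\psi^2)^{-1}$ preserves $\widetilde{KU}{}^0(X)$.

Let $z=\xi-1$, where $\xi$ is the line bundle associated to a vertex of $K$. Then $(\psi^2)^{-1}z=(1+z)^{1/2}-1$. Restriction to the corresponding $\mathbb{C}P^n\subseteq X$ shows that $2^{p-1}\binom{1/2}{n}$ is an integer. But the $2$-adic valuation of $\binom{1/2}{n}$ is $-(2n-\alpha(n))=-p$, a contradiction.\hfill$\square$

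\begin{rem}
For an arbitrary toric manifold $M^{2n}$ with $n\geq 2$, Theorem \ref{thm:main} gives $e(M^{2n})\leq 4n-\alpha(n)+1$. Whether the upper bound of Theorem \ref{thm:dj} holds for all toric manifolds is not decided here.
\end{rem}

\section{Embeddings of complexes and manifolds}\label{sec:embeddings}

\subsection{Background}
The theorem of Connolly and Williams \cite{cw} recovers an embedding from a candidate for its complement. It is used here in the form given in \cite[Theorem 2.1 and Corollary 2.3]{klein.sphere}.

\begin{thm}\label{thm:cw}
Let $X$ be an $r$-connected finite complex of dimension at most $n$, where $r\geq 1$. Suppose that $q\geq 8$, $q\geq n+3$ and $q\geq 2(n-r)$. If $\Sigma^{q-1}DX$ is a suspension spectrum, then $X$ embeds up to homotopy in $S^q$.
\end{thm}

The spectrum $\Sigma^{q+s-1}D(\Sigma^sX)$ does not depend on $s$. So if $e(X)\leq q$ and $q\geq n+3$, then $\Sigma^sX$ embeds up to homotopy in $S^{q+s}$ for all large $s$. This accounts for the name given to $e(X)$.

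\subsection{Embeddings up to homotopy}

\begin{thm}\label{thm:complexes}
Let $X$ be a connected finite complex of dimension at most $n$, where $n\geq 4$, and let $q=2n-\alpha(n)+1$.
\begin{enumerate}
\item The suspension $\Sigma^sX$ embeds up to homotopy in $S^{q+s}$ for every $s\geq\max(1,\alpha(n)-1)$.
\item If $X$ is $r$-connected, where $r\geq\max(1,\lfloor\alpha(n)/2\rfloor)$, then $X$ embeds up to homotopy in $S^q$.
\end{enumerate}
The dimension in {\rm(1)} cannot be lowered for any $s$. The dimension in {\rm(2)} cannot be lowered for any $r<\alpha(n)$.
\end{thm}

\begin{proof}
Notice that $q\geq 8$ and $q\geq n+3$. The complex $\Sigma^sX$ is $s$-connected of dimension at most $n+s$, and $q+s\geq 2n$ in case (1). In case (2), $2r\geq\alpha(n)-1$, which says that $q\geq 2(n-r)$. Both assertions follow from Theorems \ref{thm:main} and \ref{thm:cw}. For sharpness, use the $(\alpha(n)-1)$-connected complex of Example \ref{exm:sharp} with $j=\alpha(n)$.
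\end{proof}

\begin{exm}
Let $n=2^t-1$ with $t\geq 3$, and let $r=\lfloor t/2\rfloor$. The theorem of Stallings and Wall embeds every $r$-connected $n$-complex up to homotopy in the sphere of dimension $2n-\lfloor t/2\rfloor$. By Theorem \ref{thm:complexes}, the least dimension which serves for all these complexes is $2n-t+1$.
\end{exm}

\subsection{The embedding conjecture}
The classical dimension $2n-r$ for $r$-connected manifolds gives the embedding conjecture when $r\geq\alpha(n)-1$. The last result halves the connectivity which is needed.

\begin{cor}\label{cor:manifolds}
Let $M$ be a closed smooth $r$-connected manifold of dimension $n\geq 4$, where $r\geq\max(1,\lfloor\alpha(n)/2\rfloor)$. Then $M$ embeds smoothly in $\mathbb{R}^{2n-\alpha(n)+1}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:complexes}, $M$ embeds up to homotopy in $S^q$, where $q=2n-\alpha(n)+1\geq n+3$. The theorem of Browder, Casson, Sullivan and Wall converts this into a locally flat PL embedding of $M$; see \cite[Section 11]{wall.book} and \cite[Section 6]{klein.sphere}. Since $n\geq 2\alpha(n)+1$ for $n\geq 4$, one has $2q\geq 3(n+1)$. In this range, Haefliger's theorem \cite{haefliger} states that a smooth closed $n$-manifold which embeds topologically in $\mathbb{R}^q$ embeds there smoothly.
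\end{proof}

\end{document}
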